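# Periodic points over finite fields: an asymptotic formula, and the limit for quadratic maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f$ be a finite surjective self-map of a normal variety over $\mathbb F_q$. We prove that the proportion of periodic points over $\mathbb F_{q^n}$ is $\rho(n)+o(1)$, where $\rho$ is a continuous function on $\widehat{\mathbb Z}$ defined by iterated monodromy. In odd characteristic we compute $\rho$ for every quadratic rational function that is not a power, Chebyshev or Lattès map. In higher degree we show that $\rho$ vanishes for a general map. We also disprove the conjecture that only Chebyshev and Lattès maps have positive geometric fixed-point proportion.

## 1. Introduction

Let $f\in\mathbb F_q(x)$ have degree $d\ge2$, and let $a_n$ be the proportion of points of $\mathbb P^1(\mathbb F_{q^n})$ that are periodic under $f$.

### Previous results

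For $q$ odd and $d=2$, Bridy, Jones, Kelsey and Lodge [1, Theorem 1.3] proved that $\liminf a_n=0$ unless $f$ is a Lattès map or is conjugate to some $(x^2+a)/(x^2-a-2)$. They suspected that the true exceptions are the Chebyshev and Lattès maps. They obtained $\lim a_n=0$ for non-Chebyshev quadratic polynomials with strictly preperiodic finite critical point, when $q$ is an odd square [1, Theorem 1.4].

Following [9], they bound $\liminf a_n$ above by the fixed-point proportion (FPP) of the geometric iterated monodromy group. The best results on this invariant are the following.

- It is zero for tame polynomials not of Chebyshev type (Fariña-Asategui and Radi [4]).
- It is zero for tame rational functions that are not dynamical pullbacks, provided the fixed-point process is a martingale (Radi [13]).
- It has been computed for Lattès maps and is positive (Li [10]; Fariña-Asategui and Radi [5]).

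It was conjectured to be zero for tame maps with non-Euclidean orbifold ([4, Conjecture 7], restated in [13] under the martingale hypothesis).

The geometric FPP gives only an upper bound for $a_n$, and only along a subsequence. The actual behaviour of $a_n$ has been studied for maps coming from algebraic groups [2, 11]. Cosets in the arithmetic monodromy group were studied by Juul [8] for iterated wreath products, and by Fariña-Asategui [3].

### New results

Conjugacy of maps always means conjugacy over the algebraic closure. Put $f_0=(x^2+1)/(x^2-1)$.

**Theorem 1.** *Let $q$ be odd, and let $f\in\mathbb F_q(x)$ have degree $2$ and critical points $c_1,c_2$.*

*(a) Suppose $f$ is not a Lattès map and is not conjugate to $x^{\pm2}$ or $x^2-2$. Then $a_n\to0$ along even $n$. Along odd $n$,*
$$a_n\longrightarrow\begin{cases}1/2&\text{if } f^2(c_1)=f^2(c_2)\text{ and }c_1,c_2\notin\mathbb P^1(\mathbb F_q),\\ 1/4&\text{if } f\text{ is conjugate to }f_0\text{ and }q\equiv3 \pmod 4,\\ 0&\text{otherwise.}\end{cases}$$

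*(b) We have $\liminf a_n>0$ if and only if $f$ is a Lattès map or is conjugate to $x^2-2$.*

Part (b) proves what was suspected in [1]. Part (a) gives $a_n\to0$ for every quadratic polynomial not conjugate to $x^2$ or $x^2-2$. It also explains the entries $0.250$ for $(x^2-2)/(x^2-1)$ in [1, Table 1], since that map is $f_0$ over $\mathbb F_3$.

The other results hold in a wider setting. Let $k$ be a countable perfect field, $X$ a normal geometrically integral variety over $k$, and $f:X\to X$ a finite surjective morphism. Put
$$K=k(X),\qquad \Pi=\operatorname{Aut}(\bar K/K),\qquad \Gamma=\operatorname{Aut}(\bar K/K\bar k),\qquad \Delta=\Pi/\Gamma=\operatorname{Gal}(\bar k/k).$$
The geometric generic fibres $T_m$ of the iterates $f^m$ are the levels of a rooted tree $T$ on which $\Pi$ acts. Let $\Omega_m\subset\Pi$ be the set of elements with a fixed point in $T_m$, and let $\Omega=\bigcap_m\Omega_m$.

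For $\sigma\in\Delta$, let $\Gamma_\sigma\subset \Pi$ be the corresponding coset of $\Gamma$, with Haar probability measure $\mu_\sigma$. Define
$$\rho_m(\sigma)=\mu_\sigma(\Omega_m),\qquad \rho(\sigma)=\mu_\sigma(\Omega)=\lim_m\rho_m(\sigma).$$
Thus $\rho(\mathrm{id})$ is the geometric FPP. Statements about it extend to arbitrary ground fields by descending to a countable subfield.

**Theorem 2.** *The function $\rho$ is continuous on $\Delta$. Moreover:*

*(a) If $k=\mathbb F_q$, the proportion $a_n$ of periodic points in $X(\mathbb F_{q^n})$ satisfies $a_n-\rho(\mathrm{Fr}_q^n)\to0$. In particular, $\liminf a_n=\min\rho$ and $\limsup a_n=\max\rho$.*

*(b) If $k$ is a number field and $X=\mathbb P^1$, the proportion of periodic points modulo $\mathfrak p$ is $\rho(\mathrm{Frob}_{\mathfrak p})+o(1)$ as the norm of $\mathfrak p$ tends to infinity.*

This answers Questions 1.1 and 1.2 of [1] in Galois-theoretic terms, with no hypothesis on degree or ramification.

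Following Adams (see [13]), call $f$ a *dynamical pullback* if some connected Galois cover of $X_{\bar k}$ of degree $>1$, contained in the Galois closure of an iterate of $f$, is isomorphic to its pullback by $f$.

**Theorem 3.** *Suppose $f$ is not a dynamical pullback. For each $\sigma$, either $\rho(\sigma)=0$, or $\rho_m(\sigma)$ is eventually constant and equal to the reciprocal of an integer. If $f$ has separable degree at least $2$, then $\rho(\mathrm{id})=0$.*

The last assertion removes the tameness, martingale and dimension hypotheses from Radi's theorem.

**Theorem 4.** *Suppose $|T_1|=d\ge3$ and $\Gamma$ acts on $T_2$ as $S_d\wr S_d$. Then $\rho$ is identically zero.*

*In particular, $a_n\to0$ if $f\in\mathbb F_q(x)$ is separable of degree $d\ge3$, has $2d-2$ distinct critical points $c$, and the $4d-4$ points $f(c),f^2(c)$ are distinct.*

For odd $d\ge3$ and $\operatorname{char}k\nmid 2d$, define $f_1\in k(z)$ by
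$$f_1(x^2)=R(x)^2,\qquad R(x)=\frac{(1+x)^d-(1-x)^d}{(1+x)^d+(1-x)^d}.$$
For $d=3$ this is $f_1(z)=z(z+3)^2/(3z+1)^2$.

**Theorem 5.** *Let $\lambda\in k\setminus\{0,1\}$ satisfy $f_1(\lambda)\ne0,\infty$. Then $f=\lambda f_1$ is tame, its orbifold is not Euclidean, and its geometric FPP is at least $1/2$. If $k=\mathbb F_q$ with $q\equiv1\pmod d$ and $\lambda$ is a square, then $\liminf a_n\ge1/2$.*

The martingale hypothesis holds in prime degree [1, §5]. So $2z(z+3)^2/(3z+1)^2$ over $\mathbb Q$ is a counterexample to the conjecture above.

We do not obtain a rate of convergence, or an explicit list of all maps of degree at least $3$ with $\rho\not\equiv0$.

## 2. Preliminaries

Extend $f^*:K\to K$ to a $\bar k$-automorphism $\tau$ of $\bar K$, and put $\phi(g)=\tau^{-1}g\tau$. Then $\phi$ is an injective continuous endomorphism of $\Pi$ that induces the identity on $\Delta$. Composition with $\phi$ is pullback by $f$.

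The open subgroup $\Pi_m=\phi^m(\Pi)$ is $\operatorname{Aut}(\bar K/\tau^{-m}K)$, and $T_m=\Pi/\Pi_m$. Put $H=\bigcap_m\Pi_m$, so that $\phi(H)=H$. By compactness, $\Pi=\Gamma H$ and $\Omega$ is the union of the conjugates of $H$.

All representations are complex, continuous and finite-dimensional. For a closed normal subgroup $M$ of $\Pi$, write $\operatorname{Av}_Mu(g)$ or $\int_{gM}u$ for the mean of $u$ on $gM$. The mean of a character on $gM$ is the trace of $g$ on the $M$-invariants. This has two consequences.

- **(C1)** The mean of a permutation character on $gM$ is the number of $g$-stable $M$-orbits.
- **(C2)** Two characters with no common constituent on $M$ are orthogonal on $gM$. A character that is irreducible on $M$ has norm $1$ on $gM$.

For a bounded Borel class function $u$ on $\Pi$, put $\mathcal Lu=\operatorname{Ind}_{\Pi_1}^\Pi(u\circ\phi^{-1})$. Explicitly,
$$\mathcal Lu(g)=\sum_\gamma u\big(\phi^{-1}(\gamma^{-1}g\gamma)\big),$$
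where $\gamma\in\Gamma$ runs over those representatives of $\Pi/\Pi_1$ for which $\gamma^{-1}g\gamma\in\Pi_1$. The restriction of $\mathcal Lu$ to $\Gamma_\sigma$ depends only on that of $u$. The function $Y_m=\mathcal L^m1$ counts fixed points in $T_m$.

The map $\phi$ carries $\mu_\sigma$ to $[\Pi:\Pi_1]$ times its restriction to $\Pi_1$. Hence, for class functions $u,v$,
$$\int(\mathcal Lu)\,v\,d\mu_\sigma=\int u\,(v\circ\phi)\,d\mu_\sigma.\tag{1}$$

For $S\subset\Pi$, let $\Phi(S)$ be the union of the $\Gamma$-conjugates of $\phi(S)$. If $S$ is invariant under conjugation by $\Pi$, then so is $\Phi(S)$, because $\Pi=\Gamma\Pi_1$.

Suppose such a set $S$ is Borel and $S\subset\Phi(S)$. Then $\mathcal L1_S\ge1_S$. By (1) with $v=1$, equality holds $\mu_\sigma$-almost everywhere. Taking $S=\Omega$, we obtain
$$\int_\Omega v\circ\phi\,d\mu_\sigma=\int_\Omega v\,d\mu_\sigma\tag{2}$$
for every bounded Borel class function $v$.

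Call $S\subset\Pi$ a **core** if it is clopen, conjugation-invariant, and satisfies $S\subset\Phi(S)$. A core is contained in $\Omega$. It satisfies $\mathcal L1_S=1_S$ everywhere, since both sides are locally constant. Finite unions of cores are cores.

## 3. The structure of $\Omega$

Fix $\sigma$. In this section we replace $k$ by the fixed field of $\sigma$, so that $\sigma$ generates $\Delta$ topologically. This changes neither $\Gamma_\sigma$ nor its action on $T$.

Call an open normal subgroup $U\subset\Pi$ *invariant* if $\phi^{-1}(U)=U$. Let $N$ be the intersection of the invariant subgroups. They are closed under finite intersection and include every open normal subgroup containing $\Gamma$, so $N\subset\Gamma$.

The map $\phi$ is injective, hence bijective, on each finite group $\Pi/U$. It therefore induces an automorphism of $B=\Pi/N$. Consequently:

- $\Pi=NH$, so $N$ is transitive on every $T_m$;
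- $\phi^m(N)=N\cap\Pi_m$;
- $\phi$ preserves Haar measure on $B_\sigma=\Gamma_\sigma/N$.

We regard elements $b\in B$ as subsets of $\Pi$. Put $h=\operatorname{Av}_N1_\Omega$. This is a class function on $B$ whose mean on $B_\sigma$ is $\rho(\sigma)$.

**Proposition 6.** *For almost every $b\in B_\sigma$ with $h(b)>0$, the following hold.*

1. *$\Omega\cap b=\Omega_m\cap b$ for some $m$, and $1/h(b)$ is an integer.*
2. *For each $n$, we have $\int_bY_nY_m\le1/h(b)$ for all large $m$.*
3. *$\Omega\cap b$ is contained in a core.*

Ergodic theory was introduced into this subject by Fariña-Asategui and Radi (see [4]). The next lemma instead adapts the classical character argument of Halmos and Kaplansky for automorphisms of compact groups.

**Lemma 7.** *Let $u$ be bounded and Borel with $\operatorname{Av}_Nu=0$, and let $v$ be a locally constant class function. Then $\int u\,(v\circ\phi^m)\,d\mu_\sigma\to0$.*

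*Proof.* We may assume that $v$ is an irreducible character, and we induct on its degree. Put $\chi_m=v\circ\phi^m$. If some $\chi_j$ is reducible, apply the induction hypothesis to its constituents. So assume that all $\chi_m$ are irreducible.

Suppose some $\chi_j|_\Gamma$ is reducible. By Frobenius reciprocity, its squared norm is the number of linear characters $\eta$ of $\Delta$ with $\eta\chi_j=\chi_j$. So there is such an $\eta\ne1$. Since $\eta(\sigma)\ne1$, the character $\chi_j$ vanishes on $\Gamma_\sigma$. Then so do all later $\chi_m$.

Now suppose that all $\chi_m|_\Gamma$ are irreducible. If they are pairwise distinct, the $\chi_m$ are orthonormal on $\Gamma_\sigma$ by (C2), and Bessel's inequality applies.

Otherwise $\chi_j=\eta\chi_i$ for some $i<j$ and some linear character $\eta$ of $\Delta$. As $\eta$ has finite order and $\eta\circ\phi=\eta$, the sequence $(\chi_m)_{m\ge i}$ is periodic. Then $\bigcap_{m\ge i}\ker\chi_m$ is an invariant subgroup. So for $m\ge i$ the character $\chi_m$ is constant on $N$-cosets, and the integral is zero. ∎

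*Proof of Proposition 6.*

**Step 1: an identity.** By (2) with $v=h$, we have $\int h\,(h\circ\phi)\,d\mu_\sigma=\int h^2\,d\mu_\sigma$. The functions $h$ and $h\circ\phi$ have the same $L^2$-norm on $B_\sigma$. Hence $h\circ\phi=h$ almost everywhere.

Since $k$ is countable, $\Pi$ has a decreasing basis $(U_i)$ of open normal subgroups. Put $M_i=N\cap U_i$. The closed subgroup $HM_i$ has finite index, so it is open and contains $\Pi_m$ for large $m$. Let $P_i$ be the permutation character of $\Pi/HM_i$. By (C1),
$$\operatorname{Av}_{M_i}Y_m=P_i\quad(m\text{ large}),\qquad \operatorname{Av}_{M_i}P_{i+1}=P_i.\tag{3}$$

Let $v$ be a locally constant class function on $\Pi/M_i$. Apply in turn (2), Lemma 7 with $u=1_\Omega-h$, the invariance of $h$ together with (1), and (3). With all integrals taken against $\mu_\sigma$, as $m\to\infty$,
$$\int_\Omega v=\int_\Omega v\circ\phi^m=\int h\,(v\circ\phi^m)+o(1)=\int hvY_m+o(1)=\int hvP_i+o(1).$$
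The measure $\mu_\sigma$ is conjugation-invariant, so such $v$ are $L^2(\mu_\sigma)$-dense among the class functions on $\Pi/M_i$. Therefore
$$\operatorname{Av}_{M_i}1_\Omega=hP_i\tag{4}$$
almost everywhere on $\Gamma_\sigma$.

Each $b$ is a finite union of $M_i$-cosets, on each of which both sides are constant. So for almost every $b$, identity (4) holds everywhere on $b$ for all $i$. Call $b$ *good* if $h(b)>0$, this property holds for every $\phi^j(b)$ with $j\in\mathbb Z$, and $h(\phi^j b)=h(b)$ for all $j$. Almost every $b$ with $h(b)>0$ is good. We prove (1)–(3) of the proposition for good $b$.

Given $n$, choose $i$ so that $M_i$ acts trivially on $T_n$. For large $m$, equations (3) and (4) give
$$h(b)\int_bY_nY_m=h(b)\int_bY_nP_i=\int_bY_n1_\Omega\le\int_bY_n=1 .$$
This proves part 2.

**Step 2: integrality.** For $C>0$ and $m\ge0$ put
$$Z_C=\{b\in B: P_i\le C\text{ on }b\text{ for all }i\},\qquad E_m=\{b\in B:\Omega_m\cap b=\Omega\cap b\}.$$
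Both sets are closed, since their complements are images of open subsets of $\Pi$. We claim that
$$Z_C\subset\bigcup_mE_m.\tag{5}$$

Let $b\in Z_C$. By (3),
$$\int_b(P_{i+1}-P_i)^2=\int_bP_{i+1}^2-\int_bP_i^2 .$$
The numbers $\int_bP_i^2$ are therefore nondecreasing. They are bounded, and they are integers by (C1). So there is an $i$ such that $P_j=P_i$ on $b$ for all $j\ge i$.

Choose $m$ with $\Pi_m\subset HM_i$. Every $g\in\Omega_m\cap b$ has $P_j(g)=P_i(g)>0$ for all $j\geq i$. By compactness, $g$ lies in a conjugate of $\bigcap_jHM_j=H$. This proves (5).

A good $b$ lies in $Z_{1/h(b)}$ by (4), hence in some $E_m$. For large $i$, identity (4) then reads $1_\Omega=h(b)P_i$ on $b$. So $1/h(b)$ is a value of $P_i$, which proves part 1.

**Step 3: cores.** Clearly $E_m\subset E_{m+1}$. Also $\phi(E_m)\subset E_{m+1}$, because every element of $\Omega_{m+1}\cap\phi(b)$ is $N$-conjugate to some $\phi(g)$ with $g\in\Pi_m\cap b$.

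Let $b$ be good, and let $O$ be the closure of $\{\phi^j(b):j\in\mathbb Z\}$. Then $O\subset Z_{1/h(b)}$. By (5) and Baire's theorem, some $E_l$ contains a nonempty fibre of $O\to\Pi/U$, for some invariant $U$. The image of $O$ in $\Pi/U$ is a single cycle of $\phi$. So finitely many forward images of this fibre cover $O$, and $O\subset E_m$ for some $m$.

Put
$$W=\{b'\in B:\Omega_m\cap b'=\Omega_{m+1}\cap b'\},\qquad W'=\bigcap_{j\in\mathbb Z}\phi^j(W).$$
The set $W$ is clopen and conjugation-invariant. It is pulled back from $\Pi/U$ for some invariant $U$, so it has only finitely many $\phi$-translates. Thus $W'$ is clopen, conjugation-invariant and $\phi$-invariant, and it contains $b$.

Let $S=\{g\in\Omega_m:gN\in W'\}$. Any $g\in S$ lies in $\Omega_{m+1}$, so it is conjugate under $N$ to some $\phi(g')$ with $g'\in\Pi_m$. Then $g'N=\phi^{-1}(gN)\in W'$, so $g'\in S$. Hence $S$ is a core containing $\Omega\cap b$. ∎

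## 4. Proofs of Theorems 2 and 3

We return to the original field $k$.

**Lemma 8.** *For every $\varepsilon>0$ there are a core $S$ and an integer $m$ such that $\mu_\sigma(\Omega_m\setminus S)<\varepsilon$ for all $\sigma\in\Delta$.*

*Proof.* Fix $\sigma$. There are only countably many clopen sets, so Proposition 6(3) gives an integer $m$ and a core $S_0$ over the fixed field of $\sigma$ with $\mu_\sigma(\Omega_m\setminus S_0)<\varepsilon$.

Choose a clopen set $S_1\subset\Pi$ that agrees with $S_0$ on $\Gamma_\sigma$. The set $S_1\setminus\Phi(S_1)$ is compact and misses $\Gamma_\sigma$. It therefore misses the preimage of some clopen neighbourhood of $\sigma$. The part $S_2$ of $S_1$ above this neighbourhood satisfies $S_2\subset\Phi(S_2)$. The union $S$ of the finitely many conjugates of $S_2$ is then a core over $k$.

The function $\sigma'\mapsto\mu_{\sigma'}(\Omega_m\setminus S)$ is locally constant, so it is less than $\varepsilon$ near $\sigma$. Cover $\Delta$ by finitely many such neighbourhoods, and take the union of the cores and the largest $m$. ∎

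*Proof of Theorem 2.* With $S$ and $m$ as in Lemma 8, for all $\sigma$,
$$\mu_\sigma(S)\le\rho(\sigma)\le\rho_m(\sigma)<\mu_\sigma(S)+\varepsilon.\tag{6}$$
So $\rho$ is a uniform limit of locally constant functions, and is continuous.

(a) Put $Q=q^n$ and $\sigma=\mathrm{Fr}_q^n$. We use Artin's convention for evaluating class functions at ramified points [14]. A similar count underlies the bijectivity of exceptional covers [7].

Let $u$ be a class function factoring through $G=\operatorname{Aut}(L/K)$, where $L/K$ is finite and normal. Let $W$ be the normalization of $X$ in $L$. Since $X$ is normal, $G$ acts transitively, on the right, on the fibres of $W(\bar k)\to X(\bar k)$. For $x\in X(\mathbb F_Q)$ put
$$u[x]=\frac1{|G|}\sum_{(w,g)}u(g),$$
where the sum is over the $|G|$ pairs with $w\in W(\bar k)$ above $x$ and $\sigma w=wg$.

Equivalently, $u[x]$ is the mean of $u$ on the Frobenius coset of an inertia group above $x$. It does not change when $L$ is enlarged. The Chebotarev theorem for varieties [14] states that
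$$\frac1{\#X(\mathbb F_Q)}\sum_xu[x]=\int u\,d\mu_\sigma+O_u(Q^{-1/2}).\tag{7}$$

For every $y\in X(\mathbb F_Q)$, ramified or not,
$$(\mathcal Lu)[y]=\sum_{x\in X(\mathbb F_Q),\ f(x)=y}u[x].\tag{8}$$
To see this, take $L\supset\tau^{-1}K$ so large that $u'=u\circ\phi^{-1}$ factors through $G_1=\operatorname{Aut}(L/\tau^{-1}K)$. Extend $u'$ by zero to $G$. Summing over pairs $(w,g)$ above $y$, the two sides of (8) are
$$\frac1{|G||G_1|}\sum_{(w,g)}\sum_{a\in G}u'(a^{-1}ga)\qquad\text{and}\qquad\frac1{|G_1|}\sum_{(w,g)}u'(g).$$
They agree because $(w,g)\mapsto(wa,a^{-1}ga)$ permutes the pairs.

Since $\mathcal L1_S=1_S$, equation (8) shows that the weights $1_S[x]\in[0,1]$ form an $f$-invariant measure on the finite set $X(\mathbb F_Q)$. Such a measure is supported on the periodic points. By (7),
$$a_n\ge\mu_\sigma(S)-O(Q^{-1/2}).$$

Conversely, every periodic point $y$ lies in $f^m(X(\mathbb F_Q))$. Outside a fixed proper closed subset this forces $1_{\Omega_m}[y]=1$. Hence
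$$a_n\le\rho_m(\sigma)+O(Q^{-1/2}).$$

With (6), this gives $\limsup_n|a_n-\rho(\mathrm{Fr}_q^n)|\le\varepsilon$. The statements about $\liminf$ and $\limsup$ follow because every tail of the positive integers is dense in $\widehat{\mathbb Z}$.

(b) For a given $\varepsilon$, the argument uses only finitely many covers of curves and maps between them. These, their group actions and their quotients have good reduction at almost all $\mathfrak p$. So (8) holds on the reductions. Estimate (7) holds with $\sigma=\mathrm{Frob}_{\mathfrak p}$, uniformly in $\mathfrak p$, by Weil's bound, since the genera are fixed. The same two inequalities follow. ∎

*Proof of Theorem 3.* Fix $\sigma$ and use the notation of §3. Let $J$ be the kernel of the action of $\Gamma$ on $T$. An element of $J$ acts trivially on the subtree at the vertex $\Pi_1$, so $J\subset\phi(J)$.

Let $M=U\cap\Gamma$ with $U$ invariant. The automorphism $\phi$ of the finite group $\Gamma/M$ must then preserve the image of $J$. So it induces an automorphism of $\Gamma/JM$. The cover defined by $JM$ is therefore isomorphic to its pullback, and it lies in the Galois closure of an iterate. By hypothesis $JM=\Gamma$. Hence $JN=\Gamma$.

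It follows that every $b\in B_\sigma$ induces the same distribution on $\operatorname{Aut}T$ as $\Gamma_\sigma$ does. The first assertion now follows from Proposition 6(1).

For $\sigma=\mathrm{id}$ and $m\ge n$, the integral $\int_bY_nY_m$ counts the $\Gamma$-orbits on $T_n\times T_m$. There are at least $n+1$ of them, since the level of the last common ancestor is invariant. Proposition 6(2) gives $\rho(\mathrm{id})=0$. ∎

## 5. Quadratic maps

Let $\operatorname{char}k\ne2$ and let $f\in k(x)$ have degree $2$. Let $\iota$ be its deck involution, and let $v_i=f(c_i)$ be its two critical values.

As in [1, §2], $f$ is a Lattès map if there is a function $r:\mathbb P^1(\bar k)\to\mathbb Z_{\ge1}$, equal to $1$ at all but finitely many points, with $r(f(x))=\deg_x(f)\,r(x)$. Its values greater than $1$ are then $(2,2,2,2)$ or $(2,4,4)$ [1, Proposition 2.2]. Call $f$ *affine* if it is a Lattès map or is conjugate to $x^{\pm2}$ or $x^2-2$.

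Fix $\sigma$ and use the notation of §3.

### 5.1. The group $N$

**Lemma 9.** *Suppose $f$ is not affine. Let $\Sigma$ be a finite nonempty $\iota$-invariant set with $\Sigma\subset f(\Sigma)\cup\{v_1,v_2\}$. Then either $\Sigma$ is a single fibre of $f$, or $(f,\Sigma)$ is conjugate to $(f_0,\{\infty,1,-1\})$.*

*Proof.* Suppose $\Sigma$ consists of $s$ fibres, $e$ of which are critical. Counting both sides of the inclusion gives $2s-e\le s+2-e$. So $s\le2$, and the inclusion is an equality if $s=2$. Assume $s=2$.

If $e=2$, then $\{c_1,c_2\}=\{v_1,v_2\}$ and $f$ is a power map. If $e=0$, then $f^{-1}(\Sigma)=\Sigma\sqcup\{c_1,c_2\}$, and taking $r=2$ on $\Sigma$ shows that $f$ is a Lattès map.

So $e=1$, and we may write $\Sigma=\{c_1,y,\iota y\}=\{v_1,v_2,f(y)\}$. If $c_1=v_1$, then $c_1$ is fixed and $v_2$ maps to a fixed point, so $f$ is conjugate to $x^2-2$. If $c_1=v_2$, then $c_2\mapsto c_1\mapsto v_1\mapsto f(y)$ with $f(y)$ fixed, which is a Lattès portrait.

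Hence $c_1=f(v_1)=f(v_2)$. Placing $c_1,c_2,v_1$ at $\infty,0,1$ gives $f_0$. ∎

The three points in the last step are distinguished by the dynamics. So a map conjugate to $f_0$ is conjugate to it over $k$.

**Lemma 10.** *Suppose $f$ is not affine. Then either $N=\Gamma$, or $f(z)=a(z+1)^2/z$ in some coordinate over $\bar k$ and $N$ corresponds to $\bar k(\sqrt z)$.*

*Proof.* Let $U$ be invariant, and suppose the Galois cover $W\to\mathbb P^1_{\bar k}$ defined by $U\cap\Gamma$ is nontrivial. It is isomorphic to its pullback. By Abhyankar's lemma, its ramification indices satisfy
$$e(x)=e(f(x))/\gcd\big(e(f(x)),\deg_xf\big).$$
So its branch locus $\Sigma$ is forward invariant and satisfies the hypotheses of Lemma 9.

Suppose $(f,\Sigma)=(f_0,\{\infty,\pm1\})$. Then $e(1)=e(-1)=e(\infty)$, and this number is odd because $\infty\mapsto1$ is critical. Then $e(0)=e(-1)>1$, although $0\notin\Sigma$. So $\Sigma$ is a single fibre.

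Suppose $\Sigma=\{c_1\}$, so that $c_1$ is fixed. The degree $2$ lift $W\to W$ of $f$ ramifies at every point above $c_1$ or $c_2$. There are at least three such points, whereas Riemann–Hurwitz allows at most two.

Hence, after relabelling, $\Sigma=\{y,v_1\}$, where $y=f(v_1)$ is fixed. Since $c_1\notin\Sigma$, we get $e(v_1)=e(y)=2$. So $W$ is the double cover branched at these two points. Placing $v_1,y,c_1$ at $0,\infty,-1$ gives the stated form.

Finally, every $U\cap\Gamma$ has index at most $2$ in $\Gamma$, and these groups are closed under intersection. So $[\Gamma:N]\le2$. ∎

### 5.2. Proof of Theorem 1(a)

Write $f_*\psi=\operatorname{Ind}_{\Pi_1}^\Pi(\psi\circ\phi^{-1})$, and similarly for representations of $\Gamma$. Define $V_0=1$, $f_*1=1\oplus V_1$, and $V_{n+1}=f_*V_n$ for $n\ge1$. If $D_n$ is the character of $V_n$, then
$$Y_n=D_0+\dots+D_n .$$
Proposition 6(2) gives the following criterion.

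> $(\dagger)$ If the $D_n$ are pairwise orthogonal and have norm at least $1$ on every $b\in B_\sigma$, then $\rho(\sigma)=0$.

For nonzero representations of $\Gamma$, Mackey's formula and the behaviour of inertia under induction give
$$\langle f_*\psi,f_*\psi'\rangle=\langle\psi,\psi'\rangle+\langle\iota^*\psi,\psi'\rangle,\qquad \operatorname{Ram}(f_*\psi)=f(\operatorname{Ram}\psi)\cup\{v_1,v_2\},\tag{9}$$
where $\operatorname{Ram}$ is the set of ramified points. Thus $V_n$ is ramified exactly on
$$R_n(f)=\{f^j(c_i):1\le j\le n,\ i=1,2\}.$$
If no $R_n(f)$ with $n\geq1$ is $\iota$-invariant, then (9) shows inductively that every $V_n$ is irreducible on $\Gamma$. This holds for any quadratic map.

Assume from now on that $f$ is not affine.

**Case 1: $f(v_1)\ne f(v_2)$.** If $N=\Gamma$, then Lemma 9 shows that no $R_n(f)$ is $\iota$-invariant. So every $V_n$ is irreducible on $N$.

Otherwise $f=a(z+1)^2/z$, with $\iota(z)=1/z$, $v_1=0$ and $v_2=4a$. Put $F(x)=\sqrt a\,(x+1/x)$, so that $F(x)^2=f(x^2)$. The action of $N$ on $T$ is the geometric monodromy action of the iterates of $F$.

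If $R_n(F)$ were invariant under $x\mapsto1/x$, then
$$\Sigma=\{0,\infty\}\cup\{x^2:x\in R_n(F)\}=\{\infty\}\cup R_n(f)$$
would contradict Lemma 9. So again every $V_n$ is irreducible on $N$.

In both situations the $V_n|_N$ are pairwise non-isomorphic, since $V_1|_N\neq1$ and $\dim V_n=2^{n-1}$ for $n\ge1$. By (C2) and $(\dagger)$, $\rho(\sigma)=0$.

**Case 2: $f(v_1)=f(v_2)=w$.** Such collisions are known to restrict the monodromy group; see Pink [12] for the postcritically infinite case.

Here $w\ne v_1,v_2$. Also $N=\Gamma$, because the maps in Lemma 10 fall under Case 1.

Let $\psi_i$ be the quadratic character of $\Gamma$ ramified at $\{v_i,w\}$. Its pullback by $f$ is ramified exactly at $\{v_1,v_2\}$, so it equals $V_1|_\Gamma$. By Frobenius reciprocity, $V_2|_\Gamma=\psi_1\oplus\psi_2$.

*Case 2a: $\sigma$ exchanges $c_1$ and $c_2$.* Elements of $\Gamma_\sigma$ exchange the two lines in $V_2$, so $D_2=0$ on $\Gamma_\sigma$. Then $D_n=\mathcal L^{n-2}D_2=0$ there for all $n\ge2$. Hence $Y_n=Y_1$ on $\Gamma_\sigma$, and $\rho(\sigma)=1/2$.

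In the remaining cases $\sigma$ fixes $c_1$ and $c_2$. Then both lines are $\Pi$-stable, and we regard $\psi_1,\psi_2$ as characters of $\Pi$.

*Case 2b: $f$ is not conjugate to $f_0$.* By Lemma 9, no $R_n(f)$ with $n\ge2$ is $\iota$-invariant. In particular $\iota w\notin\{v_1,v_2,w\}$. For $j\ge1$, both $f_*^j\psi_1$ and $f_*^j\psi_2$ are ramified exactly on $R_{j+2}(f)$.

So for every $j\ge0$ and all $i,i'$, the representations $\iota^*f_*^j\psi_i$ and $f_*^j\psi_{i'}$ have different ramification. By (9) and induction, $V_n$ is, for $n\ge2$, a sum of two representations of $\Pi$ of dimension $2^{n-2}$ that are irreducible and distinct on $\Gamma$. The characters $1,V_1,\psi_1,\psi_2$ are distinct on $\Gamma$, so different $V_n$ share no constituent. By (C2) and $(\dagger)$, $\rho(\sigma)=0$.

*Case 2c: $f=f_0$.* Let $\kappa(u)$ be the character of $\Pi$ attached to $\sqrt u$, for $u\in k(t)^\times$. Then $V_1=\kappa(t^2-1)$. We have
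$$2(f_0(x)-1)=\frac4{x^2-1},\qquad 2(f_0(x)+1)=\frac{4x^2}{x^2-1}.$$
By Frobenius reciprocity, $\psi_1=\kappa(2(t-1))$ and $\psi_2=\kappa(2(t+1))$.

Since $\iota(t)=-t$, we get $\psi_2=\kappa(-1)\,\iota^*\psi_1$. Put $\theta_n=f_*^{n-2}\psi_1$. Using $f_*\iota^*=f_*$, we obtain
$$V_n=\theta_n\oplus\kappa(-1)\theta_n\qquad(n\ge3).$$

If $\sigma$ moves $\sqrt{-1}$, then $D_n=0$ on $\Gamma_\sigma$ for $n\ge3$. So $Y_n=Y_2=(1+\psi_1)(1+\psi_2)$ there, and $\rho(\sigma)=1/4$.

Suppose $\sigma$ fixes $\sqrt{-1}$. For $n\ge3$, the representation $\theta_{n-1}$ is ramified at $\infty$ and unramified at $0$. So the image of inertia in $\theta_n$ has order greater than $2$ at $1=f(\infty)$, and order $2$ at $-1=f(0)$. Thus $\iota^*\theta_n\not\cong\theta_n$ on $\Gamma$. This also holds for $n=2$. By (9), every $\theta_n$ is irreducible on $\Gamma$, and $(\dagger)$ gives $\rho(\sigma)=0$ as in Case 2b.

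Taking $\sigma=\mathrm{Fr}_q^n$ and applying Theorem 2 proves Theorem 1(a). ∎

### 5.3. Proof of Theorem 1(b)

By part (a), only affine maps remain. The power and Chebyshev cases are known [11], and we recall the arguments.

A power map is conjugate to $x^{\pm2}$ over $\mathbb F_{q^6}$. The periodic points of $x^{\pm2}$ in $\mathbb F_{q^n}^\times$ are the elements of odd order. So $\liminf a_n=0$.

A map conjugate to $x^2-2$ is conjugate to it over $\mathbb F_q$. The point $u+u^{-1}$ is periodic whenever $u$ has odd order, and one of $q^n\pm1$ is congruent to $2$ modulo $4$. So $\liminf a_n\ge1/4$.

Now let $f$ be a Lattès map. We use a determinant computation similar to the one for geometric groups in [10].

Let $E\to\mathbb P^1_{\bar k}$ be the unique cyclic cover, of degree $2$ or $4$, with ramification indices $r$. It has genus one. By uniqueness, its subgroup $\Gamma_E\subset\Gamma$ is normal in $\Pi$.

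The relation $r(f(x))=\deg_x(f)\,r(x)$ shows that $E$ is isomorphic to its pullback. So $f$ lifts to an étale map $E\to E$ of degree $2$. Therefore $\Gamma_E$ acts transitively on the ends of $T$, through the Tate module $\Lambda\cong\mathbb Z_2^2$ of $E$.

An element $g$ above $\mathrm{Fr}_q^n$ acts on $\Lambda$ by a matrix $A$, and $\det A=q^n$ by the Weil pairing. Fix an end $\xi$, and write $g\xi=\beta+\xi$ with $\beta\in\Lambda$. If $\gamma\in\Gamma_E$ has image $\lambda\in\Lambda$, then
$$\gamma g(x+\xi)=Ax+\beta+\lambda+\xi .$$
So $\gamma g$ fixes an end whenever $\beta+\lambda\in(1-A)\Lambda$. Hence $\Omega$ has relative measure at least $|\det(1-A)|_2$ in $\Gamma_Eg$.

The deck involution of $E$ acts on $\Lambda$ as $-1$. It pairs this coset with one whose matrix is $-A$. Since $\det(1-A)+\det(1+A)=2(1+q^n)$, we conclude that
$$\rho(\mathrm{Fr}_q^n)\ge\tfrac14|1+q^n|_2\ge\tfrac14|1+q|_2 .$$
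By Theorem 2, $\liminf a_n\ge\frac14|1+q|_2>0$. ∎

## 6. Proof of Theorem 4

Fix $\sigma$ and use the notation of §3. Write $\operatorname{ch}(x)$ for the set of children of a vertex $x$. Since $N$ is transitive on levels and $\phi^m(N)=N\cap\Pi_m$, the stabilizer $N_x$ acts on the subtree at $x$ as $N$ acts on $T$. We call this self-similarity.

We will show that on each level, $N$ is transitive on ordered pairs of vertices at any given distance. Then for $m\ge n$ it has exactly $n+1$ orbits on $T_n\times T_m$, all $\Pi$-stable. So $\int_bY_nY_m=n+1$ for every $b$, and Proposition 6(2) gives $\rho(\sigma)=0$.

We first prove the following.

> $(*)$ Let $x\ne y$ be siblings, and let $s$ be a permutation of $\operatorname{ch}(x)$. Some element of $N$ fixes $x$ and all its siblings, acts as $s$ on $\operatorname{ch}(x)$, and acts trivially on $\operatorname{ch}(y)$.

By self-similarity we may assume $x,y\in T_1$. Choose $\gamma\in\Gamma$ acting as $s$ on $\operatorname{ch}(x)$ and trivially on the rest of $T_2$. Choose $a\in N$ with $ax\notin\{x,y\}$. Then $\gamma a\gamma^{-1}a^{-1}\in N$ has the required properties.

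By $(*)$ and self-similarity, $N_x$ induces $S_d$ on $\operatorname{ch}(x)$ for every vertex $x$, including the root. This settles level $1$, and all pairs of siblings.

Assume the transitivity statement on $T_n$, and let $A$ be the kernel of $N$ on $T_n$. It suffices to show that $A$ is transitive on $\operatorname{ch}(x)\times\operatorname{ch}(y)$ for distinct $x,y\in T_n$.

The group $A$ acts nontrivially on $T_{n+1}$, as observed in [1, §5]. Otherwise self-similarity would make it trivial on all levels, and the finite group $N/A$ could not be transitive on every level. So $A$ induces a nontrivial normal subgroup $Q$ of $S_d$ on each $\operatorname{ch}(x)$. Such a subgroup is transitive.

Let $A^x$ be the kernel of $A$ on $\operatorname{ch}(x)$. These kernels all have the same index in $A$. We claim that they are pairwise distinct.

- If $x,y$ are siblings, take $g\in A\setminus A^x$. Take $a$ as in $(*)$, with $s$ not commuting with $g$ on $\operatorname{ch}(x)$. Then $[g,a]\in A^y\setminus A^x$.
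- If $x,y$ are not siblings and $A^x=A^y$, the induction hypothesis gives $A^{x'}=A^y$ for each sibling $x'$ of $x$. This contradicts the first case.

Thus $A^y$ induces on $\operatorname{ch}(x)$ a nontrivial normal subgroup of the group $J$ induced by $N_x\cap N_y$. It is enough to show that $J$ contains the alternating group. Then $J$ is primitive, so $A^y$ is transitive on $\operatorname{ch}(x)$.

For $d\ne4$ this follows from $J\supset Q$. For $d=4$, the group $Q$ contains the Klein four-group, and we need an element of order $3$ in $J$. If $x,y$ are siblings, $(*)$ supplies one.

Otherwise let $z$ be the parent of $x$, and let $N'\trianglelefteq N_z$ be the kernel on $\operatorname{ch}(z)$. By the induction hypothesis, the $N_z$-orbit of $y$ has size $3\cdot4^i$ for some $i$. So $[N':N'\cap N_y]$ divides $3\cdot4^i$. By $(*)$, the image of $N'$ on the grandchildren of $z$ has order divisible by $9$. Hence $N'\cap N_y$ induces an element of order $3$ on $\operatorname{ch}(x')$ for some child $x'$ of $z$. The pairs $(x',y)$ and $(x,y)$ lie in one $N$-orbit, so $J$ also contains such an element. This completes the induction.

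For the last assertion of the theorem, Riemann–Hurwitz shows that every critical point is simple and tame. The critical values are distinct, so the image of $\Gamma$ on $T_1$ is a transitive group generated by transpositions. It is therefore $S_d$.

Inertia at a point $f^2(c)$ acts trivially on $T_1$ and as a transposition on $T_2$. The conjugates of this transposition generate $S_d^{\,d}$. So the image on $T_2$ is $S_d\wr S_d$, and Theorem 2 gives $a_n\to0$. ∎

## 7. Proof of Theorem 5

The function $R$ is a Rédei function: in the coordinate $u=(1+x)/(1-x)$ it is $u\mapsto u^d$.

It follows that $f=\lambda f_1$ has local degree $d$ at $1$, local degree $2$ at its zeros and poles in $\bar k^\times$, and no other critical points. So $f$ is tame.

The hypotheses say that the postcritical points $0,\infty,\lambda,f(\lambda)$ are distinct. Their orbifold weights are at least $2,2,d,d$. So the orbifold is not Euclidean.

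Suppose $g\in\Gamma$ fixes a vertex $t\in\bar K$ of the tree and negates $\sqrt t$. Put $s=\sqrt{t/\lambda}$, and choose $u$ with $u^d=(1+s)/(1-s)$. Then $g(u)=\zeta/u$ for some $d$-th root of unity $\zeta$. As $d$ is odd, we can multiply $u$ by a $d$-th root of unity to arrange that $g(u)=1/u$.

Put $x=(u-1)/(u+1)$. Then $g(x)=-x$ and $f(x^2)=\lambda s^2=t$. So $g$ fixes the child $x^2$ of $t$ and negates its square root. By induction, $g\in\Omega$. Half of the elements of $\Gamma$ satisfy the assumption at the root, so $\rho(\mathrm{id})\ge1/2$.

Finally, let $Q=q^n$ with $q\equiv1\pmod d$. The non-squares of $\mathbb F_Q$ are the elements $x^2$ with $x\ne0$ and $x^Q=-x$. These $x$ correspond to the $u\ne\pm1$ with $u^{Q+1}=1$. Since $\gcd(d,Q+1)=1$, the map $u\mapsto u^d$ permutes them.

So $f_1$ permutes the non-squares, and so does $\lambda f_1$ when $\lambda$ is a square. All $(Q-1)/2$ non-squares are therefore periodic. ∎

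For example, $3z(z+3)^2/(3z+1)^2$ permutes the non-squares of $\mathbb F_{13^n}$ for every $n$. The construction is a variant of the classical Rédei permutations, which are basic examples of exceptional covers [6].
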